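\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{lemm}{Lemma}
\newtheorem*{thmS}{Theorem S}
\newtheorem*{thmO}{Theorem O}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\hf}{\tfrac12}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title[The Bui--Keating mean value theorems]{A short proof of the Bui--Keating mean value theorems for orthogonal and symplectic families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bui and Keating found the moments of the partial Euler product, and the first few moments of the partial Hadamard product, for quadratic Dirichlet $L$-functions and for the $L$-functions of weight 2 newforms of prime level. Their treatment of the Hadamard product rests on asymptotic formulae for twisted moments. We prove all of these mean value theorems, in the same range of the parameters, without quoting any moment formula. Every main term comes from one Euler product, and no off-diagonal term is evaluated. The proof also gives the mixed moments of the two partial products.
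\end{abstract}
\maketitle

\section{Introduction}

The moments of the central values in a family of $L$-functions are expected to reflect its symmetry type, in the sense of Katz and Sarnak \cite{KaS}. If $Q$ measures the conductor, the $k$th moment should be asymptotic to a constant times $(\log Q)^{B(k)}$, where
\[
B(k)=\tfrac12k(k+1)\quad\text{(symplectic)},\qquad B(k)=\tfrac12k(k-1)\quad\text{(orthogonal)}.
\]
For the symplectic family of quadratic Dirichlet $L$-functions, Jutila \cite{J2} proved this for $k=1,2$ and Soundararajan \cite{S1} for $k=3$. For the orthogonal family of weight 2 newforms of prime level, Kowalski, Michel and VanderKam \cite{KMV} reached $k=4$.

The constant is predicted to be an arithmetic factor times a random matrix factor \cite{CF,KeS}. Gonek, Hughes and Keating \cite{GHK} proposed an explanation in the case of the zeta function. They wrote it as $P_XZ_X(1+o(1))$, where $P_X$ is a product over the primes up to $X$ and $Z_X$ is a product over zeros, and conjectured that the moments split accordingly. Bui and Keating \cite{BK} carried this over to the two families above. Their main results, Theorems S2--S4 and O2--O6, give the moments of $P_X$ in both families, and the moments of $L(\hf)/P_X$ up to the second in the symplectic family and up to the fourth in the orthogonal family.

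Their method is to expand $P_X^{-k}$ as a Dirichlet series, insert an asymptotic formula for the twisted $k$th moment, and work out the resulting Euler product, separately for each $k$. The twisted formulae for quadratic characters are quoted from \cite{S1}, and the twisted fourth moment from \cite{KMV}. The orthogonal third moment is derived by Voronoi summation. The off-diagonal main terms in these formulae are the hardest part of the whole argument. The later work of Bui and Florea \cite{BF} on function fields, and of Heap \cite{H} on the zeta function, also takes its asymptotic results from twisted moments.

Here we show that such formulae are unnecessary. Short Dirichlet series have the same averages over the family as in a random model, and one calculation in the model gives all the main terms. This settles everything but the highest moment in each family. For that moment we shorten the approximate functional equation slightly. The discarded part is easily seen to be small in mean square. By H\"older's inequality it stays small after weighting by a power of $P_X$, provided that the average of $L(\hf)^kP_X^r$ is $O_r((\log Q)^A)$ for some $A$ \emph{independent of $r$}. Since $A$ may be large, this bound can be proved crudely, using positivity.

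Most of the ingredients have a history. The random models are those of \cite{GS,CM}, and the factorization in Lemma \ref{model} is of the kind used in \cite{CFKRS}. The truncation of $P_X^r$ follows \cite{GHK,BK}. Discarding the end of an approximate functional equation in mean square is the device of \cite{S2}, and Heap \cite{H} uses H\"older's inequality to discard large values of $P_X$. The Poisson summation in Section 4 follows \cite{S1}, and Lemma \ref{sieve} is a form of the large sieve in \cite{DFI}. The use of periods and the spectral gap in Section 5 is Venkatesh's method \cite{V}. Michel and Venkatesh \cite{MV} and Zacharias \cite{Z} apply it to products of Eisenstein series by means of regularized integrals. What we add is the reduction in Lemma \ref{top}, and the identity \eqref{inv}, which lets us work with bounded functions and avoid regularization.

\section{Statement of results}

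\subsection{Symplectic family.}
Let $\sum^\flat$ denote a sum over odd square-free $d>0$, and let $D^*$ be the number of such $d\le D$. Put
\[
P_X(\chi_{8d})=\exp\bigg(\sum_{p^m\le X}\frac{\chi_{8d}(p)^m}{mp^{m/2}}\bigg),
\]
\[
a_{r,Sp}=2^{-r(r+2)/2}\prod_{p\ge3}\frac{(1-1/p)^{r(r+1)/2}}{1+1/p}\bigg(\frac{(1-p^{-1/2})^{-r}+(1+p^{-1/2})^{-r}}2+\frac1p\bigg).
\]

\begin{thmS}
Fix $\delta>0$, $r\in\mathbb R$ and $k\in\{0,1,2\}$. If $X,D\to\infty$ with $X\ll(\log D)^{2-\delta}$, then
\begin{multline*}
\frac1{D^*}\sideset{}{^\flat}\sum_{d\le D}L(\hf,\chi_{8d})^kP_X(\chi_{8d})^{r-k}\\
\sim c_{k,Sp}\Big(\frac{\log D}{e^\gamma\log X}\Big)^{k(k+1)/2}a_{r,Sp}(e^\gamma\log X)^{r(r+1)/2},
\end{multline*}
where $c_{k,Sp}=1,\ \frac1{\sqrt2},\ \frac1{12}$ for $k=0,1,2$.
\end{thmS}

The case $k=0$ contains Theorem S2 of \cite{BK}. Since $a_{0,Sp}=1$, the case $r=0$ gives Theorems S3 and S4.

\subsection{Orthogonal family.}
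Let $q$ be prime, and let $f=\sum\lambda_f(n)\sqrt n\,e(nz)$ run over the normalized newforms of weight 2 and level $q$. Write $\sum^h$ for the sum with weights $1/4\pi(f,f)$, where $(f,g)=\int_{\Gamma_0(q)\backslash\mathbb H}f\bar g\,dx\,dy$. With $\alpha_f(p),\alpha_f'(p)$ the local roots of $L(f,s)$, put
\[
P_X(f)=\exp\bigg(\sum_{p^m\le X}\frac{\alpha_f(p)^m+\alpha_f'(p)^m}{mp^{m/2}}\bigg),
\]
\[
a_{r,O}=2^{r/2}\prod_p\Big(1-\frac1p\Big)^{r(r-1)/2}\frac2\pi\int_0^\pi\Big(1-\frac{2\cos\theta}{\sqrt p}+\frac1p\Big)^{-r}\sin^2\theta\,d\theta .
\]
Expanding in powers of $2\cos\theta$, whose even moments here are the Catalan numbers, gives the form of $a_{r,O}$ in \cite{BK}.

\begin{thmO}
Fix $\delta>0$, $r\in\mathbb R$ and $k\in\{0,1,2,3,4\}$. If $X,q\to\infty$ with $X\ll(\log q)^{2-\delta}$, then
\[
\sideset{}{^h}\sum_fL(f,\hf)^kP_X(f)^{r-k}\sim c_{k,O}\Big(\frac{\log q}{e^\gamma\log X}\Big)^{k(k-1)/2}a_{r,O}(e^\gamma\log X)^{r(r-1)/2},
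\]
where $c_{k,O}=1,\ \frac1{\sqrt2},\ \frac12,\ \frac1{12\sqrt2},\ \frac1{1440}$ for $k=0,\dots,4$.
\end{thmO}

The case $k=0$ contains Theorem O2 of \cite{BK}, and $r=0$ gives Theorems O3--O6. In both families, the case $r=k$ shows that the $k$th moment splits. The hybrid formula itself (Theorems S1 and O1 there, taken from earlier work) serves only to interpret $L(\hf)/P_X$ as a product over zeros. We neither use nor reprove it.

Section 3 contains the part of the proof common to the two families. Sections 4 and 5 supply the estimates particular to each. Each outside result is stated where it is used.

\section{Lemmas for both families}

\subsection{Notation and the random model.}
Write $\av{\cdot}$ for the average over the family, $\|F\|=\av{|F|^2}^{1/2}$, $L(s)$ for the $L$-function, $L=L(\hf)$ and $P=P_X$. We use the following dictionary, in which $B(k)=k(k+\kappa)/2$.
\[
\begin{array}{l|cccccc}
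&Q&\lambda(n)&\kappa&j_0&N_0&g(s)\\ \hline
\text{symplectic}&D&\chi_{8d}(n)&1&1&\sqrt{8D/\pi}&\Gamma(\frac14+\frac s2)/\Gamma(\frac14)\\
\text{orthogonal}&q&\lambda_f(n)&-1&2&q/4\pi^2&\Gamma(1+s)
\end{array}
\]
We may assume $\delta\le1$. Put
\[
\LL=\log Q,\qquad U=\exp(\LL^{1-\delta/8}).
\]
Let $\tau(n)$ be the divisor function, and $n^*$ the square-free number for which $n/n^*$ is a square. Implied constants and the letter $C$ may depend on $r$ and $\delta$, but \emph{exponents written $O(1)$ are absolute}. Note that $(\log X)^C=\LL^{o(1)}$.

In the model the $\lambda(p)$ are independent random variables, and $L(s)=\prod_pL_p(s)=\sum\lambda(n)n^{-s}$.
\begin{itemize}
\item In the symplectic case $L_p(s)=(1-\lambda(p)p^{-s})^{-1}$ and $\lambda(2)=0$. For odd $p$, $\lambda(p)$ takes each of the values $\pm1$ with probability $p/(2p+2)$, and is otherwise $0$.
\item In the orthogonal case $L_p(s)=(1-\lambda(p)p^{-s}+p^{-2s})^{-1}$, and $\lambda(p)=2\cos\theta$ with density $\frac2\pi\sin^2\theta$. The $\lambda(n)$ are then orthonormal. The Hecke relation $\lambda(m)\lambda(n)=\sum_{e|(m,n)}\lambda(mn/e^2)$ holds in the model, and in the family if $q\nmid m$.
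\end{itemize}
Write $\log L_p(s)=\sum_mb_m(p)p^{-ms}/m$. Then $P=\prod_pP_p$, where $\log P_p$ is the part of $\log L_p(\hf)$ with $p^m\le X$. In both family and model we have $|b_m(p)|\le2$ and $|\lambda(n)|\le\tau(n)$; for newforms this is Deligne's bound. From the definitions,
\begin{equation}\label{local}
\E\,b_1(p)=0,\qquad \E\,b_1(p)^2=1+O(1/p),\qquad \E\,b_2(p)=\kappa+O(1/p),
\end{equation}
and both arithmetic factors are given by
\[
a_r=2^{-\kappa r/2}\prod_p(1-1/p)^{B(r)}\,\E\,L_p(\hf)^r .
\]

Put $A_0=1$. For $1\le j\le j_0$ define, in the model,
\[
A_j(N)=\frac1{2\pi i}\int_{(1)}g(s)^jL(\hf+s)^jN^s\frac{ds}s .
\]
Termwise integration turns this into a series $\sum\rho(n)\lambda(n)$, and we use the same series to define $A_j(N)$ on the family. We say that a series $\sum\rho(n)\lambda(n)$ has \emph{length} $N$ if
\[
\rho(n)\ll\tau(n)n^{-1/2}(1+n/N)^{-10}.
\]

Let $\Delta(F)=\av F-\E F$. In Sections 4.1 and 5.1 we prove that
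\begin{equation}\label{H}
\Delta\big(A_h(M)A_j(N)\lambda(\ell)\big)\ll\LL^{O(1)}\ell^2\sqrt{MN}/N_0
\end{equation}
for $0\le h,j\le j_0$, $1\le M,N\le\LL N_0$ and all $X$-smooth $\ell$.

\subsection{Powers of the Euler product.}
Call a sequence $x_\ell$ \emph{admissible} if
\[
x_\ell\ll(\LL\,\tau(\ell))^{O(1)}/\sqrt{\ell^*}\qquad\text{for }\ell\le Q^{1/100}.
\]

\begin{lemm}\label{euler}
Fix $r\in\mathbb R$.

{\rm(i)} There is an expansion $P^r=\sum\alpha(\ell)\lambda(\ell)$ over $X$-smooth $\ell$, valid in both family and model, with
$\sum|\alpha(\ell)|\tau(\ell)\ell^{\delta/8}\le\exp(C\LL^{1-\delta/4})$.

{\rm(ii)} There is a real linear combination $R$ of the $\lambda(n)$, $n\le Q^{1/200}$, with $R^2\asymp P^r$. On multiplying out $R^2=\sum\beta(\ell)\lambda(\ell)$, we have $\sum\beta(\ell)x_\ell\ll\LL^{O(1)}$ for admissible $x_\ell$.
\end{lemm}

\begin{proof}
The function $\exp(r\sum_{p^m\le X}b_m(p)x^m/m)=1+r\lambda(p)x+\cdots$, for a given $p\le X$, is $O(1)$ on $|x|\le4/5$. So its $m$th coefficient is $O((5/4)^m)$. In the symplectic case this coefficient is a multiple of $\lambda(p^m)$. In the orthogonal case it is a combination of $\lambda(1),\dots,\lambda(p^m)$, with coefficients $O((5/4)^m)$ by orthonormality. Taking $x=p^{-1/2}$ gives
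\[
P_p^r=\sum_{m\ge0}\alpha_p(m)\lambda(p^m),\qquad\alpha_p(0)=1+O\Big(\frac1p\Big),\qquad\alpha_p(m)\ll\Big(\frac5{4\sqrt p}\Big)^m.
\]
Since $\frac54\,2^{-3/8}<1$, the sum in (i) is $\prod_{p\le X}(1+O(p^{-1/2+\delta/8}))\le\exp(CX^{1/2+\delta/8})$. This proves (i).

For (ii), let $\alpha$ denote the coefficients of $P^{r/2}$, and let $R$ be its truncation at $Q^{1/200}$. By (i), $P^{r/2}-R\ll Q^{-\delta/1600+o(1)}$ and $P^{-r/2}\le Q^{o(1)}$. Hence $R^2\asymp P^r$. The product $\lambda(m)\lambda(n)$ is a sum of at most $\tau(mn)$ terms $\lambda(\ell)$ with $\ell\mid mn$ and $\ell^*=(mn)^*$. Therefore
\[
\sum_\ell\beta(\ell)x_\ell\ll\LL^{O(1)}\sum_{m,n}\frac{|\alpha(m)\alpha(n)|\tau(mn)^{O(1)}}{\sqrt{(mn)^*}}=\LL^{O(1)}\prod_{p\le X}\Big(1+O\Big(\frac1p\Big)\Big).
\]
The last product is $\ll(\log X)^C\ll\LL$.
\end{proof}

\subsection{The main term.}
Define
\[
\mathcal M_k=2^{\kappa k/2}\Big(\frac{\LL}{e^\gamma\log X}\Big)^{B(k)}a_r(e^\gamma\log X)^{B(r)}=\LL^{B(k)+o(1)}.
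\]
For $u,v>0$ put $V_{0j}(u,v)=(v/2)^{B(j)}/B(j)!$ and, if $h,j\ge1$,
\[
V_{hj}(u,v)=\int_0^{\min(u,v)}\frac{w^{hj-1}}{(hj-1)!}\,\frac{((u-w)/2)^{B(h)}}{B(h)!}\,\frac{((v-w)/2)^{B(j)}}{B(j)!}\,dw .
\]
This function is locally Lipschitz, and homogeneous of degree $B(h)+B(j)+hj=B(h+j)$.

\begin{lemm}\label{model}
Let $0\le h\le j\le j_0$ and $k=h+j$. Let $M=Q^{u+o(1)}$ and $N=Q^{v+o(1)}$ with $u,v>0$ fixed, except that $M=1$ if $h=0$ and $N=1$ if $j=0$. Then
\[
\E\big[A_h(M)A_j(N)P^{r-k}\big]\sim V_{hj}(u,v)\mathcal M_k .
\]
\end{lemm}

\begin{proof}
Put $\Phi_p(s,t)=\E[L_p(\hf+s)^hL_p(\hf+t)^jP_p^{r-k}]$ and $\sigma=1/\log X$. Let $\Re s,\Re t\ge-\sigma$. Expanding the exponential and using \eqref{local}, we find that $\Phi_p=1+O(1/p)$ for $p\le X$, and that
\[
\Phi_p(s,t)=1+\frac{B(h)}{p^{1+2s}}+\frac{B(j)}{p^{1+2t}}+\frac{hj}{p^{1+s+t}}+O(p^{-5/4})\qquad(p>X).
\]
Thus
\[
\prod_p\Phi_p(s,t)=\zeta(1+2s)^{B(h)}\zeta(1+2t)^{B(j)}\zeta(1+s+t)^{hj}H(s,t),
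\]
where $H$ is holomorphic and $O((\log X)^C)$ for $\Re s,\Re t\ge-\sigma$.

We evaluate $H(0,0)=\prod_p(1-1/p)^{B(k)}\Phi_p(0,0)$. The primes $p>X$ contribute $1+o(1)$. For $p\le\sqrt X$ we have $\log(L_p(\hf)/P_p)\ll\min(X^{-1/2},p^{-3/2})$. These bounds sum to $o(1)$, so for such $p$ we may replace $\Phi_p(0,0)$ by $\E L_p(\hf)^r$. For $\sqrt X<p\le X$,
\[
\Phi_p(0,0)=\E\exp\Big(\frac{rb_1(p)}{\sqrt p}+\frac{kb_2(p)}{2p}+O(p^{-3/2})\Big)=1+\frac{r^2+\kappa k}{2p}+O(p^{-3/2}).
\]
Mertens' theorem now gives
\[
H(0,0)\sim(e^\gamma\log X)^{-B(k)}\cdot2^{\kappa r/2}a_r(\hf e^\gamma\log X)^{B(r)}\cdot2^{(r^2+\kappa k)/2}=\mathcal M_k\LL^{-B(k)}.
\]
This settles $k=0$.

Suppose $h\ge1$; if $h=0$, omit the variables $s$ and $x$ in what follows. Extend $V=V_{hj}$ by zero outside the positive quadrant. Its Laplace transform is
\[
\widehat V(s,t)=(2s)^{-B(h)}(2t)^{-B(j)}(s+t)^{-hj}(st)^{-1}.
\]
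By independence, the expectation in the lemma therefore equals
\[
\frac1{(2\pi i)^2}\int_{(\sigma/2)}\int_{(\sigma/2)}K(s,t)\widehat V(s,t)M^sN^t\,ds\,dt ,
\]
where $K(0,0)=H(0,0)$, and $K$ is holomorphic and $O((\log X)^Ce^{-(|s|+|t|)/2})$ for $|\Re s|,|\Re t|\le\sigma$. Hence $K(s,t)=\iint\phi(x,y)e^{-sx-ty}\,dx\,dy$, where moving the lines in the inverse transform to $\pm\sigma$ shows that $\phi(x,y)\ll(\log X)^Ce^{-\sigma(|x|+|y|)}$. The expectation is then the convolution
\[
\iint\phi(x,y)V(\log M-x,\log N-y)\,dx\,dy .
\]
The region $|x|+|y|>\sqrt\LL$ is negligible. Elsewhere the value of $V$ is $V(\log M,\log N)+O(\LL^{B(k)-1/2})$. Since $\iint\phi=H(0,0)$, the lemma follows.
\end{proof}

\subsection{From the model to the family.}

\begin{lemm}\label{short}
In Lemma \ref{model}, suppose also that $M,N\le\LL N_0$ and $MN\ll N_0^2/U$. Then
\[
\av{A_h(M)A_j(N)P^{r-k}}\sim V_{hj}(u,v)\mathcal M_k .
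\]
\end{lemm}

\begin{proof}
Let $F=A_h(M)A_j(N)$. Each factor has mean square $\ll\LL^{O(1)}$ in the model, by Lemma \ref{model}, and hence in the family, by \eqref{H} with $\ell=1$. So $\Delta(F\lambda(\ell))\ll\LL^{O(1)}\tau(\ell)$. Together with \eqref{H}, this gives
\[
\Delta(F\lambda(\ell))\ll\LL^{O(1)}\tau(\ell)\min(1,\ell^2U^{-1/2})\le\LL^{O(1)}\tau(\ell)\ell^{\delta/8}U^{-\delta/32}.
\]
By Lemma \ref{euler}(i), $\Delta(FP^{r-k})\ll U^{-\delta/33}$, which is negligible.
\end{proof}

The highest moment, $k=2j_0$, lies just outside this range. The next lemma reduces it to two upper bounds.

\begin{lemm}\label{top}
Let $k=2j_0$, $N=N_0/U$ and $Y=L^{j_0}-2A_{j_0}(N)$. Suppose that

{\rm(a)} $\av{Y^2}\ll\LL^{B(k)-\delta/4}$;

{\rm(b)} $\av{L^kP^r}\ll\LL^{O(1)}$ for every fixed real $r$.

\noindent Then $\av{L^kP^{r-k}}\sim4\av{A_{j_0}(N)^2P^{r-k}}$ for every fixed real $r$.
\end{lemm}

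\begin{proof}
By (b) and Lemma \ref{short}, there is an absolute constant $A\ge1$ such that $\av{Y^2P^{r'}}\ll_{r'}\LL^A$ for all $r'$. With $m=8A/\delta$, H\"older's inequality gives
\[
\av{Y^2P^{r-k}}\le\av{Y^2}^{1-1/m}\av{Y^2P^{m(r-k)}}^{1/m}\ll\LL^{B(k)-\delta/8}=o(\mathcal M_k).
\]
Now use Lemma \ref{short} and the triangle inequality for the norm $\av{|\cdot|^2P^{r-k}}^{1/2}$.
\end{proof}

\section{Symplectic family}

\subsection{Proof of Theorem S for $k=0,1$.}
We use Jutila's mean square estimate for character sums \cite{J1}, in the form given by Armon \cite[Theorem 2]{A}. For $x\ge2$ and $y\ge1$,
\begin{equation}\label{JA}
\sum_{|m|\le x}\Big|\sum_{n\le y}\Big(\frac mn\Big)\Big|^2\ll xy\log x,
\end{equation}
where $m$ runs over the non-squares congruent to $0$ or $1$ modulo $4$.

We first prove \eqref{H}. For even $n$ we have $\Delta(\lambda(n))=0$. For odd $n$, choose the sign so that $\pm n\equiv1\pmod4$. Then
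\[
\sideset{}{^\flat}\sum_{d\le D}\chi_{8d}(n)=\Big(\frac2n\Big)\sum_{\substack{a\le\sqrt D\\(a,2n)=1}}\mu(a)\sum_{b\le D/a^2}\Big(\frac{\pm4n}b\Big).
\]
If $n$ is a square, the inner sum is $D\varphi(2n)/2na^2+O(\tau(n))$. The total is then $\frac D{\zeta(2)}\prod_{p|2n}\frac p{p+1}+O(\tau(n)\sqrt D)$, so $\Delta(\lambda(n))\ll\tau(n)/\sqrt D$. For the non-squares we apply \eqref{JA}, with Minkowski's inequality in $a$. Altogether,
\[
\sum_{n\le x}|\Delta(\lambda(n))|^2\ll xD^{-1}(\log xD)^3 .
\]
The coefficients of $A_1(N)$ are $O(n^{-1/2}(1+n/N)^{-10})$, so $A_h(M)A_j(N)=\sum\rho(n)\lambda(n)$ has length $MN$. Cauchy's inequality on dyadic blocks gives
\[
\sum_n|\rho(n)\Delta(\lambda(\ell n))|\ll\LL^3\ell\sqrt{MN/D}.
\]
This proves \eqref{H}, and Lemma \ref{short} gives the case $k=0$.

The functional equation gives $L=2A_1(N_d)$, where $N_d=\sqrt{8d/\pi}\le N_0$. Moreover
\[
A_1(N)=\int_0^NS(M)\frac{dM}M,\qquad S(M)=\frac2{\Gamma(\frac14)\sqrt M}\sum_n\chi_{8d}(n)e^{-n^2/M^2}.
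\]
By \eqref{JA} and partial summation, $\sum^\flat_{d\le x}S(M)^2\ll x\LL$ for $x\le D$. Now $L-2A_1(N)$ is twice the integral from $N$ to $N_d$, and a value $M<N$ occurs in it only if $d\le\pi M^2/8$. So for $N\le N_0$, Minkowski's inequality gives
\begin{equation}\label{edge}
\|L-2A_1(N)\|\ll\sqrt\LL\,\Big(\int_N^{N_0}\frac{dM}M+\int_0^N\frac{dM}{\sqrt D}\Big)\ll\sqrt\LL\,\Big(1+\log\frac{N_0}N\Big).
\end{equation}
Take $N=N_0$. By Cauchy's inequality, the case $k=0$ and Lemma \ref{short},
\[
\av{LP^{r-1}}=2\av{A_1(N_0)P^{r-1}}+O(\LL^{1/2+o(1)})\sim\hf\mathcal M_1,
\]
since $V_{01}=\frac14$ at $v=\hf$. This is the case $k=1$.

\subsection{Proof of Theorem S for $k=2$.}
We have $4V_{11}(\hf,\hf)=\int_0^{1/2}(\hf-w)^2dw=\frac1{24}$, and $\mathcal M_2/24$ is the required main term. Condition (a) of Lemma \ref{top} follows from \eqref{edge}. It remains to prove (b).

We have $L^2\ll1+\LL\int_1^{N_0}S(M)^2\,dM/M$, and the terms $n>M\LL$ contribute $O(1)$ to $S(M)$. Let $R$ be as in Lemma \ref{euler}(ii). It is enough to show that $\av{S_1^2R^2}\ll\LL^{O(1)}$ uniformly for $1\le M\le N_0$, where
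\[
S_1=M^{-1/2}\sum_{n\le M\LL}\Big(\frac{8d}n\Big)e^{-n^2/M^2}.
\]
By positivity we may extend the average to all odd $d\in\mathbb Z$, with the weight $\Psi(d/D)$, where $\Psi(x)=(\sin(\pi x/2)/(\pi x/2))^2$. By Lemma \ref{euler}(ii), it then suffices to show that
\[
x_\ell=\frac1D\sum_{d\ \mathrm{odd}}\Psi\Big(\frac dD\Big)\Big(\frac{8d}\ell\Big)S_1^2
\]
is admissible. We may take $\ell$ odd.

For odd $n$ let $G_\nu(n)$ be the Gauss sum $\sum_{a\bmod n}(\frac an)e(a\nu/n)$, multiplied by $-i$ if $n\equiv3\pmod4$. Poisson summation in the classes $d\equiv n+2a\pmod{2n}$ gives
\begin{equation}\label{poisson}
\frac1D\sum_{d\ \mathrm{odd}}\Psi\Big(\frac dD\Big)\Big(\frac{8d}n\Big)=\sum_{|\nu|<n/D}(-1)^\nu\frac{G_\nu(n)}n\Big(1-\frac{|\nu|D}n\Big).
\end{equation}
(Both sides vanish if $n\equiv3\pmod4$.) The elementary evaluation of Gauss sums \cite[Lemma 2.3]{S1} states that $G_\nu$ is multiplicative and that, if $p^a\|\nu$, with $a=\infty$ for $\nu=0$, then
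\[
G_\nu(p^b)=\begin{cases}\varphi(p^b)&b\le a,\ b\text{ even},\\ -p^a&b=a+1\text{ even},\\ \big(\frac{\nu/p^a}p\big)p^{a+1/2}&b=a+1\text{ odd},\\ 0&\text{otherwise.}\end{cases}
\]
We open $S_1^2$ and apply \eqref{poisson} with $n=\ell n_1n_2$, where $n_1,n_2$ are odd.

\emph{The terms $\nu=t^2$, $t\ge0$.} Write $n=n^*m^2$. Then $G_{t^2}(n)$ vanishes unless $t=mt'$ with $(t',n^*)=1$. In that case it is independent of $t$ and lies in $[0,n/\sqrt{n^*}]$. Remove the coprimality condition by M\"obius inversion. Since $n$ is odd, this leaves $\tau(n^*)$ alternating sums with decreasing terms. So the squares contribute $O(\tau(n)/\sqrt{n^*})$ to \eqref{poisson}. Their contribution to $x_\ell$ is
\[
\ll\sum_{n_1,n_2\le D}\frac{\tau(\ell n_1n_2)}{\sqrt{n_1n_2\,(\ell n_1n_2)^*}}\le\prod_{p\le D}\Big(1+O\Big(\frac1p\Big)\Big)\prod_{p^b\|\ell}O\Big(\frac{b+1}{\sqrt{(p^b)^*}}\Big),
\]
which is admissible.

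\emph{The other terms.} Here $1\le|\nu|<\ell M^2\LL^2/D\ll\ell\LL^2$, which forces $M>\sqrt{D/\ell}/\LL$. Fix $\nu$ and $m=\ell n_2$. Write $n_1=ab$, where $a\mid(\nu m)^\infty$ and $(b,\nu m)=1$. Then
\[
G_\nu(mn_1)=G_\nu(ma)\,\mu^2(b)\Big(\frac{4\nu}b\Big)\sqrt b,\qquad|G_\nu(ma)|\le\sqrt{|\nu|ma}.
\]
The character $(\frac{4\nu}\cdot)$ is non-principal, so its partial sums are $O(|\nu|)$. M\"obius inversion gives $\sum_{b\le y,\,(b,m)=1}\mu^2(b)(\frac{4\nu}b)\ll|\nu|\tau(m)\sqrt y$. Summing by parts over $b$ and trivially over $a$, we obtain
\[
\sum_{\substack{n_1\le y\\ n_1\ \mathrm{odd}}}\frac{G_\nu(mn_1)}{mn_1}\ll|\nu|^{3/2}m^{-1/2}D^\epsilon\qquad(y\le D).
\]
The remaining weight $e^{-n_1^2/M^2}\max(0,1-|\nu|D/mn_1)$ has total variation at most $2$. On summing over $\nu$ and $n_2$, we find that these terms contribute
\[
\ll\ell^2M^{-1/2}D^\epsilon\ll\ell^3D^{-1/4+\epsilon}\ll\ell^{-1/2}
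\]
to $x_\ell$ when $\ell\le D^{1/100}$. This proves (b), and with it Theorem S.

\section{Orthogonal family}

\subsection{Proof of Theorem O for $k\le3$.}

\begin{lemm}\label{sieve}
Let $F_1,F_2$ be series of lengths $M,N\le q$, and let $q\nmid\ell$. Then
\[
\E[F_1F_2\lambda(\ell)]\ll\LL^4\tau(\ell)^3\ell^{-1/2},\qquad\Delta(F_1F_2\lambda(\ell))\ll\LL^5\ell^2\sqrt{MN}/q .
\]
\end{lemm}

\begin{proof}
Let $\rho_1,\rho_2$ be the coefficients. By the Hecke relation,
\[
F_1\lambda(\ell)=\sum_{ab=\ell}\sum_n\rho_1(an)\lambda(bn).
\]
So the expectation is $\sum_{ab=\ell}\sum_n\rho_1(an)\rho_2(bn)$, and the first bound follows.

Put $\|\rho\|_*^2=\sum|\rho(n)|^2n(1+n/q)^2$. A series of length $N\le q$ has $\|\rho\|_*^2\ll N\LL^3$, and multiplication by $\lambda(\ell)$ increases this norm by a factor of at most $\tau(\ell)\ell^{3/2}$. So it suffices to show, for arbitrary coefficients, that
\[
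\Delta(F_1F_2)\ll\LL^2q^{-1}\|\rho_1\|_*\|\rho_2\|_* .
\]
Petersson's formula \cite[Chapter 14]{IK} states that
\[
\Delta(\lambda(m)\lambda(n))=-2\pi\sum_{q|c}\frac{S(m,n;c)}cJ_1\Big(\frac{4\pi\sqrt{mn}}c\Big).
\]
Weil's bound gives $S(m,n;c)\ll c^{3/4}(mn)^{1/4}$. As $J_1(x)\ll x$, the terms $c>q^{10}$ contribute $O(q^{-5/2}(mn)^{3/4})$. This is acceptable because $\sum|\rho(n)|n^{3/4}\ll q^{3/4}\|\rho\|_*$.

For $c\le q^{10}$ we separate the variables by
\[
J_1(2x)=\frac1{2\pi i}\int_{(1/\LL)}\frac{\Gamma(s)}{\Gamma(2-s)}x^{1-2s}ds,\qquad\int_{(1/\LL)}\Big|\frac{\Gamma(s)}{\Gamma(2-s)}\,ds\Big|\ll\LL .
\]
Put $\rho_j'(n)=\rho_j(n)n^{1/2-s}$. Open the Kloosterman sum, and use Cauchy's inequality and Parseval's identity modulo $c$. This gives
\[
\Big|\sum_{m,n}\rho_1'(m)\rho_2'(n)S(m,n;c)\Big|\le c\prod_{j=1,2}\Big(\sum_{a\bmod c}\Big|\sum_{n\equiv a}\rho_j'(n)\Big|^2\Big)^{1/2}\ll c\,\|\rho_1\|_*\|\rho_2\|_*,
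\]
since $\sum_{n\equiv a\ (c)}(1+n/q)^{-2}\ll1$. So the modulus $c$ contributes $O(\LL c^{-1}\|\rho_1\|_*\|\rho_2\|_*)$. Summing over the multiples $c\le q^{10}$ of $q$ completes the proof.
\end{proof}

In this family
\[
A_1(N)=\sum_n\frac{\lambda(n)}{\sqrt n}e^{-n/N},\qquad A_2(N)=\sum_n\frac{\tau(n)\lambda(n)}{\sqrt n}W\Big(\frac nN\Big),
\]
where $W(x)=\frac1{2\pi i}\int_{(1)}\Gamma(1+s)^2\zeta(1+2s)x^{-s}\,ds/s$. Moving the line gives
\[
W(x)\ll(1+|\log x|)(1+x)^{-11},\qquad xW'(x)\ll(1+x)^{-10}.
\]
So for $1\le N\le\LL N_0$, each $A_j(N)$ is $\LL^{O(1)}$ times a series of length $\min(N,q)$. Thus Lemma \ref{sieve} proves \eqref{H}.

The functional equation reads
\[
\Lambda(s):=N_0^{s/2}\Gamma(1+s)L(f,\hf+s)=\epsilon_f\Lambda(-s),\qquad\epsilon_f=\pm1 .
\]
With $\eta_b(n)=\sum_{n_1n_2=n}(n_1/n_2)^b$, the Hecke relations give
\begin{equation}\label{RS}
L(f,s+b)L(f,s-b)=(1-q^{-2s})\zeta(2s)\sum_n\eta_b(n)\lambda_f(n)n^{-s}.
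\end{equation}
The usual contour shift now yields, for any $N>0$,
\begin{align*}
L&=A_1(N)+\epsilon_fA_1(N_0/N),\\
L^2&=2A_2(N_0)-2q^{-1}A_2(N_0/q^2)=2A_2(N_0)+O(q^{-10}).
\end{align*}
Since $L=0$ when $\epsilon_f=-1$, we also have $L^3=2A_1(\sqrt{N_0})L^2$ for every $f$. So, up to errors $O(1/q)$, the values $L,L^2,L^3$ are
\[
A_1(\LL N_0),\qquad2A_2(N_0),\qquad4A_1(\sqrt{N_0})A_2(N_0).
\]
Lemma \ref{short} applies to each of these, and to $k=0$. For $k=0,1,2,3$ it gives $\mathcal M_k$ times
\[
1,\qquad1,\qquad2\cdot\hf=1,\qquad4\int_0^{1/2}\frac{w(1-w)}2\,dw=\frac16,
\]
respectively. These are the required main terms.

\subsection{Proof of Theorem O for $k=4$.}
We have $4V_{22}(1,1)=\frac16\int_0^1w^3(1-w)^2dw=\frac1{360}$, and $\mathcal M_4/360$ is the required main term. We check the two conditions of Lemma \ref{top}.

The series $S(M)=M\frac d{dM}A_2(M)$ has length $M$. For $M\le q$, Lemma \ref{sieve} gives $\|S(M)\|\ll\LL^2+\LL^{5/2}\sqrt{M/q}$. Since $Y=2\int_{N_0/U}^{N_0}S(M)\,dM/M+O(q^{-10})$, we obtain
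\[
\|Y\|\ll\LL^2\log U+\LL^{5/2}\ll\LL^{3-\delta/8}.
\]
This is (a). For (b) we must show that $\|L^2R\|\ll\LL^{O(1)}$, with $R$ as in Lemma \ref{euler}(ii). The case $k=0$ gives $\|R\|\ll\LL$.

\subsubsection{A formula for $L^2$.}
Let $\psi(a)=a(1-4a^2)e^{a^2}$. Its zeros are chosen to cancel the poles in the constant term of an Eisenstein series. For real $u,v$ define
\[
I(u,v)=\frac1{(2\pi i)^2}\int_{(0)}\int_{(0)}\psi(a)\psi(b)\Lambda(a+b)\Lambda(a-b)e^{au+bv}\,da\,db .
\]
Invert this Fourier transform and apply $\partial^2/\partial a\,\partial b$ at the origin. We obtain
\begin{equation}\label{inv}
L^2=\iint_{\mathbb R^2}uv\,I(u,v)\,du\,dv .
\end{equation}
By the functional equation, $|I(u,v)|$ is even in each variable and symmetric in the two. So we need only consider $u\le-|v|$.

Move the $a$-line to the right and expand by \eqref{RS}. As $\psi(a)\zeta(1+2a)$ is entire, each coefficient can be estimated on $\Re a=0$ or on $\Re a=10$. This shows that $I(u,v)$ is a series of length $qe^u$, uniformly in $v$.

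If $u<-2\LL$, it follows that $I(u,v)\ll e^{5u}$, so this range contributes $O(1)$ to \eqref{inv}. If $-2\LL\le u\le-\LL/10$, then $\av{|I(u,v)|^2\lambda(\ell)}$ is admissible by Lemma \ref{sieve}, and so $\|I(u,v)R\|\ll\LL^{O(1)}$. By Minkowski's inequality in \eqref{inv}, it remains to prove that
\begin{equation}\label{goal}
\|I(u,v)R\|\ll\LL^{O(1)}\qquad\text{for }|u|,|v|\le\LL/10 .
\end{equation}

\subsubsection{$I(u,v)$ as an inner product.}
Put $\HH_m=\Gamma_0(m)\backslash\mathbb H$, $\partial=\partial/\partial z$ and $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. Let $E(z,a)$ be $\xi(1+2a)$ times the Eisenstein series of $SL_2(\mathbb Z)$ at $s=\hf+a$. We use the following standard facts \cite[Chapters 3, 7 and 8]{I}. First,
\[
E(z,a)=\sum_\pm\xi(1\pm2a)y^{1/2\pm a}+2\sqrt y\sum_{n\ne0}\eta_a(|n|)K_a(2\pi|n|y)e(nx).
\]
Second, $E(\cdot,a)$ has Laplace eigenvalue $\frac14-a^2$ and normalized Hecke eigenvalues $\eta_a(n)$. Third, by Plancherel's theorem,
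\begin{equation}\label{planch}
\Big\|\int_{\mathbb R}\phi(t)E(\cdot,it)\,dt\Big\|^2_{L^2(\HH_1)}\ll\int_{\mathbb R}|\phi(t)\xi(1+2it)|^2dt .
\end{equation}

Define
\[
\Theta_u(z)=\frac1{2\pi i}\int_{(0)}\psi(a)e^{au}E(z,a)\,da .
\]
In the standard fundamental domain, the terms $n\neq0$ contribute $O(e^{-y})$ to $\Theta_u$ and to $y\partial\Theta_u$. The functions $\psi(a)\xi(1\pm2a)$ are entire, so in the other two terms we may move to $\Re a=\mp A$ for any $A>0$. These terms then contribute $O_A(y^{1/2-A}e^{A|u|})$. Thus $\Theta_u$ and $\partial\Theta_u$ decay rapidly in the cusp, and taking $A=\hf$ gives
\begin{equation}\label{sup}
|\Theta_u|+y|\partial\Theta_u|\ll e^{|u|/2}\qquad\text{on }\mathbb H .
\end{equation}

The function $\omega(z)=\Theta_v(z)\,\partial[\Theta_u(qz)]$ has weight 2 for $\Gamma_0(q)$ and finite Petersson norm. We claim that
\begin{equation}\label{period}
(\omega,f)=\frac{\sqrt q}{4\pi i}\,I(u,v).
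\end{equation}
This is Rankin--Selberg unfolding. Let $\Re b=0$ and $s=\hf+a$ with $\Re a$ large. Then
\[
E(qz,a)=q^{-s}E(z,a)+q^s(1-q^{-2s})\xi(2s)\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(q)}(\Im\gamma z)^s .
\]
Insert this in $(E(z,b)\,\partial[E(qz,a)],f)$. The first term contributes nothing, because the trace of $f$ to level 1 vanishes. The second unfolds to
\[
q^s(1-q^{-2s})\xi(2s)\frac si\sum_n\eta_b(n)\lambda_f(n)\sqrt n\int_0^\infty K_b(2\pi ny)e^{-2\pi ny}y^a\,dy .
\]
The integral equals $\sqrt\pi(4\pi n)^{-1-a}\Gamma(1+a+b)\Gamma(1+a-b)/\Gamma(s+1)$. By \eqref{RS}, the whole expression is $\frac{\sqrt q}{4\pi i}\Lambda(a+b)\Lambda(a-b)$. Continuing to $\Re a=0$ and integrating over $a$ and $b$ proves \eqref{period}.

For $q\nmid\ell$, the Hecke operators
\[
T_\ell\,\omega(z)=\frac1{\sqrt\ell}\sum_{ad=\ell}\ \sum_{b\bmod d}\frac ad\,\omega\Big(\frac{az+b}d\Big)
\]
are self-adjoint on the weight 2 functions of finite norm. They satisfy the Hecke relation, and $T_\ell f=\lambda_f(\ell)f$. Let $\mathcal R$ be obtained from $R$ by replacing each $\lambda(n)$ by $T_n$. By \eqref{period} and Bessel's inequality,
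\[
\frac q{4\pi}\|I(u,v)R\|^2=\sum_f\frac{|(\mathcal R\omega,f)|^2}{(f,f)}\le(\mathcal R\omega,\mathcal R\omega)=\sum_\ell\beta(\ell)(T_\ell\,\omega,\omega).
\]
So \eqref{goal} follows from Lemma \ref{euler}(ii), once we show that $q^{-1}(T_\ell\,\omega,\omega)$ is admissible.

\subsubsection{The bound for $(T_\ell\,\omega,\omega)$.}
Split $T_\ell$ into the double cosets of $\mathrm{diag}(me,e)$ with $me^2=\ell$, and unfold each one. This gives
\begin{equation}\label{unfold}
(T_\ell\,\omega,\omega)=\frac1{\sqrt\ell}\sum_{me^2=\ell}\int_{\HH_{qm}}F_m(z)G_m(qz)\frac{dx\,dy}{y^2},
\end{equation}
where
\[
F_m(z)=\Theta_v(mz)\overline{\Theta_v(z)},\qquad G_m(z)=y^2\,\partial[\Theta_u(mz)]\,\overline{\partial\Theta_u(z)} .
\]
Both are functions on $\HH_m$, and both are $O(q^{1/10})$ by \eqref{sup}.

Their means over $\HH_m$ are $O(\tau(m)^2/\sqrt m)$. To see this, note that the trace of $E(mz,a)$ from $\Gamma_0(m)$ to $SL_2(\mathbb Z)$ is $E(z,a)$ times
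\[
\sqrt m\sum_{e^2|m}\frac{\mu(e)}e\,\eta_a(m/e^2)\ll\sqrt m\,\tau(m)^2\qquad(\Re a=0).
\]
The area of $\HH_m$ is at least $m$, so the bound for $F_m$ follows from Cauchy's inequality on $\HH_1$ and \eqref{planch}. For $G_m$, integration by parts turns the mean into that of $-\Theta_u(mz)\,\overline{y^2\bar\partial\partial\Theta_u(z)}$. The operator $-y^2\bar\partial\partial$ multiplies $\psi(a)$ by $\frac14(\frac14-a^2)$, so the same argument applies.

Finally we use the spectral gap. For $q\nmid m$, the normalized Hecke operator $T_q$ has norm at most $q^{1/4}+q^{-1/4}$ on the functions of mean zero in $L^2(\HH_m)$. On cusp forms this is the bound of Gelbart and Jacquet \cite{GJ}, and on the continuous spectrum the norm is at most $2$. The trace of $G_m(qz)$ from $\Gamma_0(qm)$ to $\Gamma_0(m)$ is $\sqrt q\,T_qG_m$, and the index is $q+1$. So the mean of $F_m(z)G_m(qz)$ over $\HH_{qm}$ differs from the product of the two means by
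\[
\ll q^{-1/4}\sup|F_m|\,\sup|G_m|\ll q^{-1/20}.
\]
The area of $\HH_{qm}$ is $O(qm\tau(m))$. Hence, for $\ell\le q^{1/100}$, \eqref{unfold} gives
\[
\frac{(T_\ell\,\omega,\omega)}q\ll\frac1{\sqrt\ell}\sum_{me^2=\ell}m\tau(m)\Big(\frac{\tau(m)^4}m+q^{-1/20}\Big)\ll\frac{\tau(\ell)^6}{\sqrt\ell}.
\]
This is admissible. Thus (b) holds, and Theorem O is proved.

\end{document}
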